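\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{example}{\begin{lemma1}{\bf Example.}\rm}{\end{lemma1}}
\newenvironment{setup}{\begin{lemma1}{\bf Setup.}\rm}{\end{lemma1}}
\newenvironment{facts}{\begin{lemma1}{\bf Facts.}\rm}{\end{lemma1}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\title[Nonvanishing for cotangent bundles of elliptic surfaces]{Nonvanishing for Cotangent Bundles of Elliptic Surfaces via the Maximum Principle}
\author{Claude}
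\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J27, 32U05, 32J25}
\keywords{elliptic surfaces, pseudoeffective cotangent bundle, nonvanishing conjecture, symmetric differentials}

\begin{document}

\begin{abstract}
We give a short proof that a projective elliptic surface with pseudoeffective cotangent bundle has a finite \'etale cover with a non-zero holomorphic one-form. This contains the nonvanishing theorem of H\"oring and Peternell, together with its later extension to all isotrivial fibrations. The proof evaluates a singular metric on lifts of the vector field $t\partial_t$ on $\PP^1$ and applies the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

The nonvanishing conjecture predicts that a projective manifold with pseudoeffective canonical bundle carries a pluricanonical form. H\"oring and Peternell \cite[Conj.1.1]{HP23} proposed an analogue for the cotangent bundle: if $\Omega_X$ is pseudoeffective, then $X$ should carry a symmetric differential.

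Their main theorem \cite[Thm.1.2]{HP23} concerns a minimal elliptic surface $f: X \to B$ with $\kappa(X)=1$ and $\Omega_X$ pseudoeffective. It says that some finite \'etale cover of $X$ has positive irregularity, so that $X$ has a symmetric differential, in each of three cases: $f$ is not isotrivial; $f$ is isotrivial and its general fibre has no complex multiplication; the tautological class of $\PP(\Omega_X)$ is nef in codimension one. We give a simpler proof, which needs none of the additional hypotheses.

\begin{theorem} \label{theoremmain}
Let $X$ be a smooth complex projective surface with an elliptic fibration $f: X \to B$. The following conditions are equivalent:
\begin{enumerate}
\item $\Omega_X$ is pseudoeffective;
\item $\tilde q(X)>0$, that is, $q(X')>0$ for some finite \'etale cover $X' \to X$;
\item $H^0(X, S^m \Omega_X) \neq 0$ for some $m>0$.
\end{enumerate}
\end{theorem}

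The statement is known in this generality, so our contribution is the proof. In \cite{HP23} the non-isotrivial case is derived from an example of Demailly, Peternell and Schneider \cite[Ex.1.7]{DPS94}, using the Siu decomposition on $\PP(\Omega_X)$ and the Zariski decomposition on $X$. Cao and H\"oring \cite{CH23} generalised this part to abelian fibrations.

The isotrivial case has been the harder one. Here $X$ is birational to a quotient $(C \times E)/G$. Following Sakai \cite{Sak79}, and using a local criterion from \cite{BTVA22}, H\"oring and Peternell estimate the vanishing orders of those twisted symmetric differentials on $C \times E$ which extend over the resolution of the $A_1$-points. Their third case rests on a separate computation for each type of singular fibre. Seo \cite{Seo24} removed the hypothesis on complex multiplication by working out the vanishing orders for all seven types of non-multiple singular fibres. Campana \cite[Sect.7]{Cam22}, in comparing the numerical and Kodaira dimensions of $\Omega_X$, had also given a shorter treatment of the isotrivial case. It too involves a local extension criterion for symmetric differentials \cite[Lemma 7.3]{Cam22}.

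The proof below uses no twisted differentials, no extension criterion, no resolution of the quotient singularities and no Siu or Zariski decomposition. All we need to know about a non-multiple singular fibre is that a local section passes through it.

\subsection{Strategy of the proof}

Suppose that $\Omega_X$ is pseudoeffective and $\tilde q(X)=0$. After an \'etale cover we have $B=\PP^1$, and all multiple fibres lie over $0$ and $\infty$. Pseudoeffectivity provides a plurisubharmonic function $\varphi$ on the non-zero tangent vectors of $X$, which behaves like the logarithm of a norm. We evaluate $\varphi$ on lifts of the vector field $\xi=t\partial_t$. The result is constant along the fibres, so it is a subharmonic function on a punctured curve. It tends to $-\infty$ over $0$, where $\xi$ vanishes. Near a singular fibre over $\C^*$ the lift may have poles, but it suffices to compute the function at one point of each nearby fibre. Hence it is bounded above as soon as the lift is tangent to a single local section of $f$. The maximum principle then makes it identically $-\infty$, and if there are enough lifts we obtain the contradiction $\varphi \equiv -\infty$.

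If $f$ is not isotrivial, all lifts of $\xi$ give the same value. This is the phenomenon of \cite[Ex.1.7]{DPS94}, first applied to our problem in \cite{HP23}. We include the short argument of \cite{DPS94}, as Lemma \ref{lemmaliouville} and Step 1 of Proposition \ref{propnonisotrivial}.

If $f$ is isotrivial, we lift $\xi$ along the foliations $dz=\lambda\theta$ on $C \times E$. Here $\lambda \in \C$, and $\theta$ is a meromorphic one-form on $C$ which transforms under $G$ like $dz$. The leaf through a fixed point is invariant under the stabiliser, so it descends to the required local section. Such foliations are classical (they are the turbulent foliations of \cite[Ch.4]{Bru15}), but their use in this problem appears to be new.

\subsection{Structure of the paper}

Section \ref{sectionnotation} lists the classical results that we quote, and Section \ref{sectionpsh} introduces $\varphi$. The reduction to two multiple fibres and the non-isotrivial case are in Section \ref{sectionelliptic}. Section \ref{sectionisotrivial} deals with the isotrivial case and finishes the proof.

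\section{Basic notation and facts} \label{sectionnotation}

All varieties are defined over $\C$. The bundle $\Omega_X$ is \emph{pseudoeffective} if the line bundle $\sO_{\PP(\Omega_X)}(1)$ is, where $\PP(\Omega_X)$ is the space of lines in $T_X$. An elliptic fibration is not required to have a section or to be relatively minimal. It is \emph{isotrivial} if its $j$-invariant is constant. The \emph{multiplicity} of a fibre $f^*b$ is the greatest common divisor of its coefficients, and the fibre is \emph{multiple} if this number is at least two. A \emph{local section at $b$} is a holomorphic section over a disc around $b$.

A rational map from a smooth projective surface to a projective variety is defined outside a finite set. Its composition with a non-constant holomorphic map from a disc extends holomorphically to the whole disc: cancel the common zeros of the homogeneous coordinates.

\begin{facts} \label{facts}
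We use the following four results.
\begin{enumerate}
\item A pseudoeffective line bundle on a projective manifold has a singular hermitian metric whose local weights are plurisubharmonic and locally integrable \cite[Prop.4.2]{Dem92}.
\item A non-multiple fibre $f^*b$ of an elliptic fibration on a smooth surface has a component with coefficient one (Kodaira, see \cite[V.7]{BHPV04}; blowing up preserves this property). Since $f$ is a submersion at a general point of that component, it has a local section at $b$.
\item Given $k \geq 3$ distinct points $b_i \in \PP^1$ and integers $m_i \geq 2$, there is a finite Galois cover $B' \to \PP^1$ with ramification index $m_i$ over $b_i$ and no other ramification (Bundgaard--Nielsen and Fox, see \cite[Thm.1.2.15]{Nam87}).
\item If $f: X \to B$ is an isotrivial elliptic fibration on a smooth projective surface, there are a smooth projective curve $C$, an elliptic curve $E$ and a finite group $G$ acting faithfully on each of them, such that $B=C/G$ and $X$ is birational over $B$ to the diagonal quotient $(C \times E)/G$ \cite[Sect.2]{Ser96}.
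\end{enumerate}
\end{facts}

\section{Pseudoeffective cotangent bundles and subharmonic functions} \label{sectionpsh}

We count the constant $-\infty$ among the (pluri)subharmonic functions. For a projective manifold $X$ we fix a smooth hermitian norm $\|\cdot\|$ on $T_X$, and write $T_X^\times$ for the complement of the zero section in the total space of $T_X$. The first lemma is the usual passage from metrics on the tautological bundle to Finsler metrics, cf.\ \cite{Kob75}.

\begin{lemma} \label{lemmaphi}
If $\Omega_X$ is pseudoeffective, there are a plurisubharmonic function $\varphi$ on $T_X^\times$ and a constant $c$ such that
\begin{equation} \label{eqphi}
\varphi(\mu v)=\varphi(v)+\log|\mu|, \qquad \varphi(v) \leq \log\|v\|+c
\end{equation}
for all $v \in T_X^\times$ and $\mu \in \C^*$, and such that $\{\varphi=-\infty\}$ has empty interior.
\end{lemma}

\begin{proof}
The manifold $T_X^\times$ is also the complement of the zero section in $\sO_{\PP(\Omega_X)}(-1)$. Let $\varphi$ be the logarithm of the norm dual to the metric in Fact \ref{facts}(a). In a local trivialisation with fibre coordinate $w$ we have $\varphi=\log|w|+\psi$, where $\psi$ is a local weight. The weights are plurisubharmonic, locally integrable and locally bounded above. As $\PP(\Omega_X)$ is compact, all assertions follow.
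\end{proof}

\begin{lemma} \label{lemmamax}
Let $S$ be a finite subset of a connected compact Riemann surface $C$, and let $u$ be subharmonic on $C \setminus S$. If $u$ is bounded above near every point of $S$ and tends to $-\infty$ at one of them, then $u \equiv -\infty$.
\end{lemma}

\begin{proof}
By the removable singularity theorem $u$ extends to a subharmonic function on $C$. This extension is constant by the maximum principle.
\end{proof}

\begin{lemma} \label{lemmaliouville}
Let $\Phi$ be a plurisubharmonic function on $\C^2$ with $\Phi(a) \leq \log(1+|a|)+O(1)$. If $\Phi$ has two periods which are linearly independent over $\C$, then it is constant.
\end{lemma}

\begin{proof}
It suffices to show that $u(s)=\Phi(a+s\omega)$ is constant on $\C$ for every $a \in \C^2$ and every period $\omega$. We may assume $u \not\equiv -\infty$. The function $u$ is subharmonic on $\C/\Z \simeq \C^*$, so $M(y)=\max_{x \in \R} u(x+iy)$ is convex on $\R$ by the three circles theorem. Since $M(y) \leq \log(1+|y|)+O(1)$, it is constant. Thus $u$ attains its maximum, and is constant.
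\end{proof}

\section{Elliptic surfaces: reduction and the non-isotrivial case} \label{sectionelliptic}

\subsection{The setup}

\begin{setup} \label{setup}
Let $X$ be a smooth projective surface with $q(X)=0$, and let $f: X \to \PP^1$ be an elliptic fibration with at most two multiple fibres. Once a coordinate $t$ on $\PP^1$ is chosen, we set $\xi=t\partial_t$.
\end{setup}

We reach this situation by the standard base change, which is also used in \cite[Prop.5.2]{HP23}.

\begin{lemma} \label{lemmareduction}
Let $f: X \to B$ be an elliptic fibration on a smooth projective surface with $\tilde q(X)=0$. Then some finite \'etale cover of $X$ is as in Setup \ref{setup}.
\end{lemma}

\begin{proof}
Since $q(X)=0$ we have $B \simeq \PP^1$. Let $f^*b_i=m_iF_i$, for $i=1,\dots,k$, be the multiple fibres, with multiplicities $m_i$. If $k \leq 2$ there is nothing to do. Otherwise take $B' \to \PP^1$ as in Fact \ref{facts}(c), and let $X'$ be the normalisation of $X \times_{\PP^1} B'$. It is irreducible because $f$ has connected fibres.

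Near a point of $F_i$ we can write $f=r^{m_i}$, where $r$ is a local equation of $F_i$. If $s$ is a suitable coordinate at a point of $B'$ over $b_i$, the fibre product is given by $s^{m_i}=r^{m_i}$. Its normalisation is the disjoint union of the graphs $s=\epsilon r$ with $\epsilon^{m_i}=1$. Hence $X' \to X$ is \'etale, and the fibre $s=0$ has the same coefficients as $F_i$. So $X' \to B'$ has no multiple fibres. Finally $q(X')=0$ by hypothesis, and therefore $B' \simeq \PP^1$.
\end{proof}

\subsection{Non-isotrivial fibrations}

\begin{proposition} \label{propnonisotrivial}
If the fibration $f$ in Setup \ref{setup} is not isotrivial, then $\Omega_X$ is not pseudoeffective.
\end{proposition}

\begin{proof}
Assume the contrary and take $\varphi$ as in Lemma \ref{lemmaphi}. Choose $t$ such that no multiple fibre lies over $\C^*$. Let $S \subset \PP^1$ be the finite set consisting of $0$, $\infty$, the critical values of $f$ and the critical points of the $j$-invariant.

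\smallskip

{\em Step 1. For $b \notin S$, the function $\varphi$ takes the same value on all tangent vectors $v$ with $df(v)=\xi(b)$.}
Over a small disc $U$ around $b$, the surface $X$ is the quotient of $U \times \C$ by
$$
(t,z) \mapsto (t,z+1), \qquad (t,z) \mapsto (t,z+\tau(t)),
$$
where $\tau$ is a holomorphic map to the upper half plane. We have $\tau'(b) \neq 0$, because $b$ is not a critical point of $j$. Let $v(z,w) \in T_X^\times$ be the image of the vector $\partial_t+w\partial_z$ at the point $(b,z)$. As $(z,w)$ runs through $\C^2$, we obtain all lifts of $\partial_t|_b$. Differentiating the two maps above shows that $v$ has the periods
$$
(1,0) \quad \mbox{and} \quad (\tau(b),\tau'(b)),
$$
which are linearly independent over $\C$. Using them to move $z$ into a fixed fundamental parallelogram changes $w$ by $O(1+|z|)$. Hence $\|v(z,w)\|=O(1+|z|+|w|)$. By \eqref{eqphi} and Lemma \ref{lemmaliouville} the function $\varphi \circ v$ is constant. The claim follows by homogeneity, and we denote the common value by $u(b)$.

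\smallskip

{\em Step 2. We have $u \equiv -\infty$.}
At every $b \in \C^*$ there is a local section $\sigma$, by Fact \ref{facts}(b). Near $b$ and outside $S$ we have
$$
u=\varphi(d\sigma(\xi)).
$$
So $u$ is subharmonic on $\PP^1 \setminus S$, and bounded above near the points of $S \cap \C^*$. For $b \in \{0,\infty\}$ take a small holomorphic disc $\gamma$ in $X$, centred on the fibre over $b$ and not contained in it. In a suitable parameter we have $f(\gamma(s))=s^n$ with $n \in \Z \setminus \{0\}$. The vector $\frac{s}{n}\gamma'(s)$ lifts $\xi(s^n)$, so by \eqref{eqphi}
$$
u(s^n)=\varphi\bigl(\tfrac{s}{n}\gamma'(s)\bigr) \leq \log|s|+O(1).
$$
Thus $u$ tends to $-\infty$ at $0$ and $\infty$, and Lemma \ref{lemmamax} applies.

\smallskip

By homogeneity $\varphi(v)=-\infty$ for every vector $v$ over $\PP^1 \setminus S$ with $df(v) \neq 0$. These vectors form a non-empty open set, which contradicts Lemma \ref{lemmaphi}.
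\end{proof}

\section{Elliptic surfaces: the isotrivial case} \label{sectionisotrivial}

\subsection{Notation} \label{subsectionnotation}

Assume that the fibration in Setup \ref{setup} is isotrivial, and take $C$, $E$, $G$ as in Fact \ref{facts}(d). Let
$$
p: C \to C/G=\PP^1, \qquad \rho: C \times E \dashrightarrow X
$$
be the natural maps. The map $\rho$ is dominant and $G$-invariant, and $f(\rho(x,z))=p(x)$. The stabiliser $G_x$ of a point $x \in C$ is cyclic, and its order $e_x$ is the ramification index of $p$ at $x$.

Write $E=\C/\Lambda$ with coordinate $z$. The linear parts of the action on $E$ form a character $\chi: G \to \C^*$, so that
$$
g(a+w)=g(a)+\chi(g)w \qquad (g \in G, \ a \in E, \ w \in \C).
$$
We have $\chi \neq 1$. Otherwise $E/G$ would be an elliptic curve dominated by $X$, whereas $q(X)=0$.

\subsection{An equivariant one-form}

\begin{lemma} \label{lemmacoordinate}
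There is a coordinate $t$ on $\PP^1$ such that
\begin{enumerate}
\item if $p(x) \in \C^*$, then $G_x$ has a fixed point on $E$;
\item if $p(x)=\infty$, then $\chi$ is trivial on $G_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T \subset \PP^1$ be the set of points $p(x)$ such that $G_x$ has no fixed point on $E$. For such an $x$ the cyclic group $G_x$ is generated by a non-zero translation. Hence $\chi$ is trivial on $G_x$, and $G_x$ acts freely on $E$. It follows that $(C \times E)/G$ is smooth along its fibre over $p(x)$, and that this fibre has multiplicity $e_x>1$. So $(C \times E)/G \to \PP^1$ has no local section at $p(x)$. Neither has $f$, since we could compose it with $X \dashrightarrow (C \times E)/G$. By Fact \ref{facts}(b), the fibre of $f$ over $p(x)$ is multiple.

Thus $T$ has at most two points. If $T \neq \emptyset$, choose $t$ such that $\infty \in T \subset \{0,\infty\}$. If $T=\emptyset$, choose $t$ such that $p$ is unramified over $\infty$.
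\end{proof}

We fix this coordinate, and regard $t$ also as a function on $C$.

\begin{lemma} \label{lemmaform}
There is a rational function $h \neq 0$ on $C$, with $h \circ g=\chi(g)h$ for all $g \in G$, such that
\begin{enumerate}
\item the form $\theta=h\,dt$ is holomorphic on $p^{-1}(\C)$;
\item the function $th$ vanishes at the points over $0$, and is holomorphic at the points over $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the normal basis theorem, $\C(C)$ is the regular representation of $G$ over $\C(t)$. So it contains some $h \neq 0$ with $h \circ g=\chi(g)h$. The order of $h$ is constant along each fibre of $p$. For $b \in \C$, multiplication by $t-b$ raises the order at the points $x$ over $b$ by $e_x$, and changes no other order over $\C$. After multiplying $h$ by a rational function of $t$, we may therefore assume that
$$
-e_x<\ord_x h \leq 0 \qquad \mbox{for all } x \in p^{-1}(\C).
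$$
The first inequality gives (a), because $\ord_x dt=e_x-1$. It also shows that $th$ vanishes over $0$.

Since $\chi \neq 1$, the function $h$ is not constant, so it has a zero. By the second inequality this zero lies over $\infty$, and hence $h$ vanishes at every point $x$ over $\infty$. By Lemma \ref{lemmacoordinate}(b) the function $h$ is $G_x$-invariant. So near $x$ it is a power series in $1/t$ without constant term, and $th$ is holomorphic at $x$.
\end{proof}

\begin{example}
For the surfaces studied in \cite[\S 4, (D)]{Sak79}, the curve $C$ is given by $y^2=P(t)$ with $P$ squarefree of even degree, and $G=\Z/2\Z$ acts by $(y,z) \mapsto (-y,-z)$. Here $\theta=dt/y$. At a zero of $P$, the primitive of $\theta$ vanishing there is an odd function of $y$. Its graph is thus $G$-invariant, and descends to a local section of $f$.
\end{example}

\subsection{Isotrivial fibrations}

\begin{proposition} \label{propisotrivial}
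If the fibration $f$ in Setup \ref{setup} is isotrivial, then $\Omega_X$ is not pseudoeffective.
\end{proposition}

\begin{proof}
Assume the contrary and take $\varphi$ as in Lemma \ref{lemmaphi}. Let $S \subset C$ be a finite set which contains the points over $0$ and $\infty$, the ramification points of $p$ and the zeros and poles of $h$, and such that $\rho$ is holomorphic on $(C \setminus S) \times E$. Let $\xi_C$ be the meromorphic vector field on $C$ that lifts $\xi$. Fix $\lambda \in \C$, and consider on $C \times E$ the vector field
$$
\eta_\lambda=\xi_C+\lambda\,\theta(\xi_C)\,\partial_z=\xi_C+\lambda\, th\,\partial_z.
$$
On $(C \setminus S) \times E$ it is holomorphic, and $d\rho(\eta_\lambda)$ is nowhere zero since it lifts $\xi$. So $\varphi(d\rho(\eta_\lambda))$ is plurisubharmonic there. It is constant on the compact curves $\{y\} \times E$, hence
\begin{equation} \label{equ}
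u_\lambda(y)=\varphi\bigl(d\rho(\eta_\lambda(y,z))\bigr)
\end{equation}
does not depend on $z$ and is subharmonic on $C \setminus S$. We estimate $u_\lambda$ near a point $x \in S$ by making a good choice of $z$.

\smallskip

{\em First case: $p(x) \in \C^*$.}
Let $a \in E$ be a fixed point of $G_x$, given by Lemma \ref{lemmacoordinate}(a). Let $\Delta$ be a small $G_x$-stable disc around $x$, so that $p(\Delta)=\Delta/G_x$. By Lemma \ref{lemmaform}(a) we can define a holomorphic map
$$
\beta: \Delta \to E, \qquad \beta(y)=a+\lambda\int_x^y \theta.
$$
For $g \in G_x$ we have $g^*\theta=\chi(g)\theta$, and therefore
$$
\beta(gy)=a+\chi(g)\,\lambda\int_x^y\theta=g(\beta(y)).
$$
The map $y \mapsto \rho(y,\beta(y))$ extends holomorphically over $x$ (see Section \ref{sectionnotation}), and we have just shown that it is $G_x$-invariant. So it equals $\sigma \circ p$ for a holomorphic section $\sigma: p(\Delta) \to X$ of $f$. Since $d\beta=\lambda\theta$, the field $\eta_\lambda$ is tangent to the graph of $\beta$. Taking $z=\beta(y)$ in \eqref{equ} thus gives
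$$
u_\lambda(y)=\varphi\bigl(d\sigma(\xi(p(y)))\bigr).
$$
By \eqref{eqphi} this is bounded above near $x$.

\smallskip

{\em Second case: $p(x) \in \{0,\infty\}$.}
In a suitable coordinate $s$ at $x$ we have $t=s^n$ with $n=\pm e_x$, so $\xi_C=\frac{s}{n}\partial_s$. By Lemma \ref{lemmaform}(b), the field $\eta_\lambda$ is holomorphic near $\{x\} \times E$, and it vanishes on this curve if $p(x)=0$. In \eqref{equ} take a constant $z$ such that $\rho$ is holomorphic at $(x,z)$. Then \eqref{eqphi} shows that $u_\lambda$ is bounded above near $x$, and that it tends to $-\infty$ at $x$ if $p(x)=0$.

\smallskip

Lemma \ref{lemmamax} now gives $u_\lambda \equiv -\infty$ for every $\lambda \in \C$. At a point of $(C \setminus S) \times E$ we have $th \neq 0$, so every vector not tangent to the factor $E$ is of the form $\mu\eta_\lambda$ with $\mu \in \C^*$ and $\lambda \in \C$. Thus $\varphi \circ d\rho=-\infty$ on all these vectors. Since $\rho$ is a local biholomorphism at a general point, $\varphi=-\infty$ on a non-empty open subset of $T_X^\times$. This contradicts Lemma \ref{lemmaphi}.
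\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
(a) $\Rightarrow$ (b). Suppose that $\Omega_X$ is pseudoeffective and $\tilde q(X)=0$. By Lemma \ref{lemmareduction} there is a finite \'etale cover $X' \to X$ which is as in Setup \ref{setup}. The tautological bundle of $\PP(\Omega_{X'})$ is the pull-back of that of $\PP(\Omega_X)$, so $\Omega_{X'}$ is pseudoeffective. This contradicts Proposition \ref{propnonisotrivial} or Proposition \ref{propisotrivial}.

(b) $\Rightarrow$ (c). Let $\alpha \neq 0$ be a holomorphic one-form on a finite \'etale cover $\nu: X' \to X$. Passing to the Galois closure, we may assume that $\nu$ is Galois with group $\Gamma$ of order $m$. The product $\prod_{g \in \Gamma} g^*\alpha$ is a non-zero $\Gamma$-invariant section of $S^m\Omega_{X'}=\nu^*S^m\Omega_X$, so it descends to $X$.

(c) $\Rightarrow$ (a). We have $H^0(\PP(\Omega_X),\sO_{\PP(\Omega_X)}(m))=H^0(X,S^m\Omega_X) \neq 0$.
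\end{proof}

\end{document}
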